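# Parametric Irrelevance, Extensionality, and Decidability in Predicative Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abel and Scherer proved that equality and typing are decidable in a predicative type theory with η-laws and irrelevant function arguments. Their irrelevant arguments must be irrelevant for the result type too, which excludes irrelevant type parameters. We remove this restriction. The resulting theory has large eliminations, η for functions, pairs and subsets, and universes of definitionally irrelevant propositions, and it is normalizing, consistent and decidable. Its extensional unit type is a proposition, and we prove that this cannot be avoided: in every decidable theory with unrestricted irrelevant quantification, a universe that contains one type with at most one inhabitant contains only such types.

## 1. Introduction and Related Work

A type checker can skip a function argument when comparing two terms if the function is known not to use it. Abel and Scherer [AS12] study this idea in IITT, an extension of Pfenning's calculus [Pfe01] by predicative universes. They prove normalization, subject reduction and consistency, and finally that equality and typing are decidable.

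In an irrelevant function type $(x\div U)\to T$ of IITT, the variable $x$ may not be used relevantly in $T$. So the type $(X\div\mathsf{Set}_0)\to X\to X$ of the polymorphic identity is ill-formed. If $T$ may depend on $x$ freely, the function type is called *parametric*. Abel and Scherer give examples in which parametric function types, large eliminations and η-laws obstruct a type-directed equality algorithm. They leave the combination of these features open, and suggest that a third function space, for recursive functions, may be needed.

### Contribution and Related Work

We prove a decidability theorem and a matching impossibility theorem. The first concerns a system that we call *Parametric Intensional Type Theory*, PITT. It has:

- unrestricted parametric function types;
- natural numbers and identity types, with large eliminations;
- η-laws for both function spaces, for dependent pairs and for subset types;
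- universes $\mathsf{Prop}_i$ of types whose inhabitants are all equal, including unit, empty and squash types.

**Theorem A.** *Equality and typing in PITT are decidable. PITT has weak head normalization, subject reduction and unique types, and is consistent. It contains IITT and proves no new equation between terms of the same IITT type.*

Abel and Scherer also consider extensional unit and squash types in the ordinary universes $\mathsf{Set}_i$. One would like to have Theorem A for that extension as well. This is impossible, whatever further equations one is prepared to add. Call $S$ a *subsingleton* in $\Gamma$ if $\Gamma.\,x_0{:}S.\,x_1{:}S\vdash x_0=x_1:S$. A *parametric theory* (Definition 2.1) is any system closed under the rules of IITT, adapted to parametric function types.

**Theorem B.** *In a parametric theory with decidable equality, if one type in $\mathsf{Set}_i$ is a subsingleton, then every type in $\mathsf{Set}_i$ is a subsingleton.*

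The proof uses only function types and universes. Large eliminations are therefore not the cause of the difficulty, and separating recursive functions from the others does not remove it.

Comparing terms after erasure goes back to Miquel's implicit calculus [Miq01] and its annotated versions by Barras and Bernardo [BB08] and Mishra-Linger and Sheard [MLS08]. These calculi lack large eliminations. The two results closest to Theorem A are more recent:

- Liu, Chan and Weirich [LCW25] prove normalization, consistency and decidable conversion for the predicative calculus DCOI$^\omega$. It has a whole lattice of relevance levels, but no η-laws.
- Liu and Weirich [LW26] decide conversion with η for functions and pairs, without irrelevance. We share their idea of using confluence only for strongly normalizing terms.

Abel, Vezzosi and Winterhalter [AVW17] combine type-directed equality with irrelevant quantification over sizes, which cannot change the shape of a type. Tying proof irrelevance to a sort is the approach of Werner [Wer08] and of Gilbert, Cockx, Sozeau and Tabareau [GCST19]. Theorem B shows that parametric quantification forces this design. It does not concern systems for run-time erasure, such as [TB26], whose conversion still compares erased arguments.

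We know of no earlier undecidability theorem for this combination of features. Our proof starts from the observation in [AS12] that terms with different erasures can become equal at the unit type. It combines this with an inseparability theorem of Gurevich and Lewis [Gur66, GL84].

## 2. Parametric Intensional Type Theory

*Expressions.* We keep the notation of [AS12] and add constants $c$ and sorts of propositions.

$$
\begin{aligned}
s &::= \mathsf{Set}_i\mid \mathsf{Prop}_i \qquad\qquad \star ::= {:}\mid{\div}\\
t,u,T,U &::= x\mid c\mid s\mid (x\star U)\xrightarrow{s_1,s_2}T\mid \lambda x\star U.\,t\mid t\,{}^{\star}u
\end{aligned}
$$

We write $t\,u$ for relevant application and $t\{u_1,\dots,u_k\}$ for iterated irrelevant application. Sort annotations on arrows are usually omitted.

*Erasure.* The erasure $|t|$ is an untyped λ-term with constants. It fixes variables, constants and sorts, and otherwise

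$$
\begin{gathered}
|(x\star U)\xrightarrow{s_1,s_2}T|=\Pi^\star_{s_1s_2}\,|U|\,(\lambda x.|T|),\\
|\lambda x{:}U.\,t|=\lambda x.|t|,\qquad |t\,u|=|t|\,|u|,\qquad |\lambda x{\div}U.\,t|=|t|,\qquad |t\{u\}|=|t|.
\end{gathered}
$$

Following [BB08], we admit $\lambda x{\div}U.\,t$ only if $x$ is not free in $|t|$. We make this condition part of the definition of expressions; substitution preserves it. Contexts then need only ordinary bindings $x{:}U$.

*Sorts.* If $s$ has level $i$, let $s^+=\mathsf{Set}_{i+1}$. The sort $s_1\triangleright s_2$ has the larger of the two levels, and is a $\mathsf{Prop}$ sort exactly if $s_2$ is.

### 2.1. Rules

Let $\Phi$ stand for $(x\star U)\xrightarrow{s_1,s_2}T$. We write $\Gamma\vdash\Phi\ \mathrm{ok}$ for the premises $\Gamma\vdash U:s_1$ and $\Gamma.\,x{:}U\vdash T:s_2$, together with the following condition.

> (P) If $s_1$ is a $\mathsf{Prop}$ sort and $s_2$ is a $\mathsf{Set}$ sort, then $\star$ is $\div$.

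Thus proofs are passed to programs irrelevantly. Nothing restricts the use of $x$ in $T$.

*Typing.*

$$
\frac{}{\vdash\diamond}\qquad
\frac{\Gamma\vdash U:s}{\vdash\Gamma.\,x{:}U}\qquad
\frac{\vdash\Gamma}{\Gamma\vdash s:s^+}\qquad
\frac{\vdash\Gamma\quad (x{:}U)\in\Gamma}{\Gamma\vdash x:U}\qquad
\frac{\Gamma\vdash\Phi\ \mathrm{ok}}{\Gamma\vdash\Phi:s_1\triangleright s_2}
$$

$$
\frac{\Gamma\vdash\Phi\ \mathrm{ok}\quad \Gamma.\,x{:}U\vdash t:T}{\Gamma\vdash\lambda x\star U.\,t:\Phi}\qquad
\frac{\Gamma\vdash\Phi\ \mathrm{ok}\quad\Gamma\vdash t:\Phi\quad\Gamma\vdash u:U}{\Gamma\vdash t\,{}^\star u:T[u/x]}
$$

$$
\frac{\Gamma\vdash t:T\quad\Gamma\vdash T=T':s}{\Gamma\vdash t:T'}\ (\mathrm{Conv})
$$

*Laws of equality.* The judgement $\Gamma\vdash t=t':T$ should be reflexive on well-typed terms, symmetric, transitive, and closed under conversion of $T$. It should also obey the following laws, in which $\Gamma$ and the premise $\Phi\ \mathrm{ok}$ are left implicit.

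- (β) If $x{:}U\vdash t:T$ and $u:U$, then $(\lambda x\star U.\,t)\,{}^\star u=t[u/x]:T[u/x]$.
- (η) If $t:\Phi$, then $t=\lambda x\star U.\,t\,{}^\star x:\Phi$.
- (Fun) If $U=U':s_1$ and $x{:}U\vdash T=T':s_2$, then $\Phi=(x\star U')\xrightarrow{s_1,s_2}T':s_1\triangleright s_2$.
- (Lam) If $U=U':s_1$ and $x{:}U\vdash t=t':T$, then $\lambda x\star U.\,t=\lambda x\star U'.\,t':\Phi$.
- (App) For relevant $\Phi$: if $t=t':\Phi$ and $u=u':U$, then $t\,u=t'\,u':T[u/x]$.
- (Irr) For irrelevant $\Phi$: if $t=t':\Phi$ and $u,u':U$ and $T[u/x]=T[u'/x]:s_2$, then $t\{u\}=t'\{u'\}:T[u/x]$.

Law (Irr) is the irrelevance rule of IITT. Its last premise, which is automatic in IITT, only ensures that the two sides have the same type.

**Definition 2.1.** A *parametric theory* consists of context, typing and equality judgements, over any set of constants, that are closed under weakening, substitution, and the instances of the above rules and laws for the sorts $\mathsf{Set}_i$.

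The judgements need not be the least such, and need not involve $\mathsf{Prop}$.

*Constants.* PITT has the following constants, one copy for each choice of the levels and of the sort $s$. The prefix $\forall$ binds $A:\mathsf{Set}_i$, $B:A\to\mathsf{Set}_j$ and $P:A\to\mathsf{Prop}_j$ irrelevantly.

$$
\begin{array}{l}
\mathsf{Nat}:\mathsf{Set}_0\qquad \mathsf{zero}:\mathsf{Nat}\qquad \mathsf{suc}:\mathsf{Nat}\to\mathsf{Nat}\\
\mathsf{rec}:(C\div\mathsf{Nat}\to s)\to C\,\mathsf{zero}\to((n{:}\mathsf{Nat})\to C\,n\to C\,(\mathsf{suc}\,n))\to(n{:}\mathsf{Nat})\to C\,n\\[4pt]
\Sigma:(A{:}\mathsf{Set}_i)\to(A\to\mathsf{Set}_j)\to\mathsf{Set}_{\max(i,j)}\\
\mathsf{pair}:\forall AB.\,(a{:}A)\to B\,a\to\Sigma\,A\,B\\
\mathsf{fst}:\forall AB.\,\Sigma\,A\,B\to A\qquad
\mathsf{snd}:\forall AB.\,(p{:}\Sigma\,A\,B)\to B\,(\mathsf{fst}\{A,B\}\,p)\\[4pt]
\mathsf{Sub}:(A{:}\mathsf{Set}_i)\to(A\to\mathsf{Prop}_j)\to\mathsf{Set}_{\max(i,j)}\\
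\mathsf{in}:\forall AP.\,(a{:}A)\to(p\div P\,a)\to\mathsf{Sub}\,A\,P\\
\mathsf{val}:\forall AP.\,\mathsf{Sub}\,A\,P\to A\qquad
\mathsf{prf}:\forall AP.\,(z{:}\mathsf{Sub}\,A\,P)\to P\,(\mathsf{val}\{A,P\}\,z)\\[4pt]
\mathsf{Id}:(A{:}\mathsf{Set}_i)\to A\to A\to\mathsf{Set}_i\qquad
\mathsf{refl}:\forall A.\,(a\div A)\to\mathsf{Id}\,A\,a\,a\\
\mathsf J:\forall A.\,(a\div A)\to(C\div(b{:}A)\to\mathsf{Id}\,A\,a\,b\to s)\to C\,a\,(\mathsf{refl}\{A,a\})\\
\qquad\qquad\to(b\div A)\to(e{:}\mathsf{Id}\,A\,a\,b)\to C\,b\,e\\[4pt]
\bot:\mathsf{Prop}_0\qquad \mathsf{abort}:(C\div s)\to(p\div\bot)\to C\\
\mathsf{Sq}:\mathsf{Set}_i\to\mathsf{Prop}_i\qquad \mathsf{sq}:\forall A.\,A\to\mathsf{Sq}\,A\\
\mathsf{unsq}:\forall A.\,(X\div\mathsf{Prop}_j)\to(A\to X)\to\mathsf{Sq}\,A\to X
\end{array}
$$

If $c$ is declared with type $T_c$, its typing rule infers $\Gamma\vdash c:T_c$ from $\vdash\Gamma$ and $\diamond\vdash T_c:s$. The second premise is derivable for each constant in turn.

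The *type formers* are $\mathsf{Nat},\Sigma,\mathsf{Sub},\mathsf{Id}$. The *constructors* are $\mathsf{zero},\mathsf{suc},\mathsf{pair},\mathsf{in},\mathsf{refl}$. The *eliminators* are $\mathsf{rec},\mathsf{fst},\mathsf{snd},\mathsf{val},\mathsf J$. The remaining constants in the list are *inert*.

*Reduction.* Erased terms reduce, in any position, by β, η and the following rules. The level indices within one rule agree.

$$
\begin{gathered}
\mathsf{rec}\,z\,f\,\mathsf{zero}\to z\qquad
\mathsf{rec}\,z\,f\,(\mathsf{suc}\,n)\to f\,n\,(\mathsf{rec}\,z\,f\,n)\qquad
\mathsf J\,d\,\mathsf{refl}\to d\\
\mathsf{fst}\,(\mathsf{pair}\,a\,b)\to a\qquad
\mathsf{snd}\,(\mathsf{pair}\,a\,b)\to b\qquad
\mathsf{val}\,(\mathsf{in}\,a)\to a\\
\mathsf{pair}\,(\mathsf{fst}\,p)\,(\mathsf{snd}\,p)\to p\qquad
\mathsf{in}\,(\mathsf{val}\,z)\to z
\end{gathered}
$$

We write $a\downarrow b$ if $a$ and $b$ have a common reduct. Surjective pairing destroys confluence on untyped terms, so we do not assume that $\downarrow$ is transitive.

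**Definition 2.2 (PITT).** Write $\Gamma\vdash T\approx T'$ if $\Gamma\vdash T,T':s$ for some $s$ and $|T|\downarrow|T'|$. Typing in PITT is generated by the typing rules and the constant rule, with $\Gamma\vdash T\approx T'$ as second premise of (Conv). The equality $\Gamma\vdash t=t':T$ holds if $\Gamma\vdash t,t':T$ and at least one of the following is true:

- (Erase) $|t|\downarrow|t'|$;
- (Prf) $\Gamma\vdash T:\mathsf{Prop}_i$ for some $i$.

Theorem 5.6 will show that this equality obeys all the laws.

### 2.2. Simple properties of PITT

**Lemma 2.3 (Erased terms).**

1. $|t[u/x]|=|t|[|u|/x]$. If $a\downarrow a'$ and $b\downarrow b'$, then $a[b/x]\downarrow a'[b'/x]$.
2. If $\lambda x.a\downarrow\lambda x.a'$, then $a\downarrow a'$.
3. Every strongly normalizing term $a$ has a unique normal form $\mathrm{nf}(a)$.

*Proof.* (1) follows by induction on terms.

(2) Let $\lambda x.a\to^*g$. Either all steps occur under the binder, or there is an η-step at the root and then $a\to^*g\,x$. So $a\to^*b$ if $g$ is an abstraction $\lambda x.b$, and $a\to^*g\,x$ otherwise. This reduct depends only on $g$.

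(3) By Newman's lemma it suffices to prove local confluence. Disjoint redexes, and redexes inside a variable of a rule, are joined as usual. For surjective pairing, one first repeats the step in the other copy of $p$. No constant rule overlaps with η, since no left-hand side has a variable as its last argument. The overlaps are

$$
\begin{gathered}
(\lambda x.f\,x)\,u,\qquad \lambda x.(\lambda y.b)\,x,\qquad \mathsf{val}(\mathsf{in}(\mathsf{val}\,z)),\qquad \mathsf{in}(\mathsf{val}(\mathsf{in}\,a)),\\
\mathsf{fst}(\mathsf{pair}(\mathsf{fst}\,p)(\mathsf{snd}\,p)),\qquad \mathsf{snd}(\mathsf{pair}(\mathsf{fst}\,p)(\mathsf{snd}\,p)),\\
\mathsf{pair}(\mathsf{fst}(\mathsf{pair}\,a\,b))(\mathsf{snd}(\mathsf{pair}\,a\,b)).
\end{gathered}
$$

In the last one, all reducts reduce to $\mathsf{pair}\,a\,b$. In the others, the two reducts coincide. ∎

**Lemma 2.4 (Structural properties).** Typing and equality are closed under weakening and substitution, and under replacing a binding $x{:}U$ by $x{:}U'$ with $U\approx U'$. If $\Gamma\vdash t:T$, then $\vdash\Gamma$ and $\Gamma\vdash T:s$ for some $s$.

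*Proof.* Weakening and substitution follow by induction on derivations, using Lemma 2.3(1) for (Conv). To replace a binding, weaken by a fresh variable of type $U'$ and substitute it for $x$. The last claim is another induction, which uses substitution in the case of application. ∎

### 2.3. Examples

**Example 2.5 (Polymorphism and large elimination).** The type $(X\div\mathsf{Set}_0)\to(X\to X)\to X\to X$ of Church numerals is well-formed. Next, use $\mathsf{rec}$ to define $T$ with $T\,0=\mathsf{Nat}$ and $T\,1=\mathsf{Nat}\to\mathsf{Nat}$. For a variable $F:(n\div\mathsf{Nat})\to(T\,n\to T\,n)\to\mathsf{Set}_0$, we have

$$F\{0\}\,(\lambda x.\,x)=F\{1\}\,(\lambda x.\lambda y.\,x\,y):\mathsf{Set}_0 .$$

Up to replacing Booleans by numbers, this is the problematic equation of [AS12, §2.3].

**Example 2.6 (Extensional types).** The proposition $\bot\to\bot$ is a unit type with η. All inhabitants of $\mathsf{Sq}\,A$ are equal. Two inhabitants of $\mathsf{Sub}\,A\,P$ are equal as soon as their underlying values are.

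## 3. Algorithmic Equality

Write $\lfloor t\rfloor$ for $\mathrm{nf}(|t|)$, the *normal erasure* of $t$. To compare $t,t':T$ where $T:s$, the algorithm accepts if $s$ is a $\mathsf{Prop}$ sort, and otherwise tests whether $\lfloor t\rfloor=\lfloor t'\rfloor$. Type inference must also expose annotated function types, so it needs a reduction on expressions.

*Weak head reduction.* The relation $\leadsto$ contracts $(\lambda x\star U.\,t)\,{}^\star u$ to $t[u/x]$. It also has the rules

$$
\begin{gathered}
\mathsf{rec}\{C\}\,z\,f\,\mathsf{zero}\leadsto z\qquad
\mathsf{rec}\{C\}\,z\,f\,(\mathsf{suc}\,n)\leadsto f\,n\,(\mathsf{rec}\{C\}\,z\,f\,n)\\
\mathsf{fst}\{A,B\}(\mathsf{pair}\{A',B'\}\,a\,b)\leadsto a\qquad
\mathsf{snd}\{A,B\}(\mathsf{pair}\{A',B'\}\,a\,b)\leadsto b\\
\mathsf{val}\{A,P\}(\mathsf{in}\{A',P'\}\,a\,\{p\})\leadsto a\qquad
\mathsf J\{A,a,C\}\,d\,\{b\}\,(\mathsf{refl}\{A',a'\})\leadsto d .
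\end{gathered}
$$

It acts in the function part of an application and in the last argument of a fully applied eliminator. An expression without a $\leadsto$-step is a *whnf*.

*Type inference.* In a checked context, inference returns a pair $(T,s)$ with $t:T:s$, or fails. To *compute the sort* of $U$, we infer $(V,s')$ for it and return $\lfloor V\rfloor$ if this is a sort.

- For a variable or constant, return its declared type and the recorded sort of that type.
- For a sort $s$, return $(s^+,s^{++})$.
- For a function type, compute the sorts of domain and codomain, and check the annotation and (P). Return $(s,s^+)$ for $s=s_1\triangleright s_2$.
- For $\lambda x\star U.\,t$, compute the sort $s_1$ of $U$, infer $(T,s_2)$ for $t$, and check (P). Return $(\Phi,s_1\triangleright s_2)$.
- For $t\,{}^\star u$, the whnf of the inferred type of $t$ must be a function type $\Phi$ with mark $\star$. Inference on $u$ must return $(U',s_1)$ with $\lfloor U'\rfloor=\lfloor U\rfloor$. Return $(T[u/x],s_2)$.

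## 4. A Reducibility Model for Normalization

We interpret types by Girard's candidates [GLT89], taken over erased terms. Let $\mathrm{SN}$ be the set of strongly normalizing terms, and $\nu(a)$ the length of a longest reduction from $a\in\mathrm{SN}$.

### 4.1. Candidates

A term $h\,a_1\cdots a_k$ is *simple* in each of the following cases:

- $h$ is a variable or an inert constant;
- $h$ is an abstraction and $k\ge1$;
- $h$ is an eliminator and $k$ is at least its erased arity, which is 3 for $\mathsf{rec}$, 2 for $\mathsf J$, and 1 otherwise.

A *frame* $E$ is one of $\square\,u$, $\mathsf{fst}\,\square$, $\mathsf{snd}\,\square$, $\mathsf{val}\,\square$, $\mathsf{rec}\,z\,f\,\square$ and $\mathsf J\,d\,\square$. If $a$ is simple, then $E[a]$ is simple, and each step from $E[a]$ takes place in $a$ or in another argument of $E$.

A *candidate* is a subset of $\mathrm{SN}$ that is closed under reduction and satisfies:

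> (C) A simple term belongs to the set if all its one-step reducts do.

Every candidate contains the variables and the inert constants.

### 4.2. Interpretation of types

By recursion on $i$ we define a partial function $[\![\cdot]\!]_i$ from $\mathrm{SN}$ to subsets of $\mathrm{SN}$, with domain $\mathcal T_i$. Its graph is generated inductively by the following table, in which the index $i$ is suppressed.

| $\mathrm{nf}(A)$ | $t\in\mathrm{SN}$ belongs to $[\![A]\!]$ if |
|---|---|
| a sort of level $j<i$ | $t\in\mathcal T_j$ |
| $\Pi^{:}\,U\,F$ | $t\,u\in[\![F\,u]\!]$ for all $u\in[\![U]\!]$ |
| $\Pi^{\div}\,U\,F$ | $t\in[\![F\,u]\!]$ for all $u\in[\![U]\!]$ |
| $\Sigma\,U\,F$ | $\mathsf{fst}\,t\in[\![U]\!]$ and $\mathsf{snd}\,t\in[\![F\,(\mathsf{fst}\,t)]\!]$ |
| $\mathsf{Sub}\,U\,F$ | $\mathsf{val}\,t\in[\![U]\!]$ |
| $\mathsf{Id}\,U\,a\,b$ | $\mathrm{nf}(t)\neq\mathsf{refl}$, or $a$ and $b$ are identical |
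| not a sort, and of none of these shapes | always |

The four rows that mention $F$ require that $[\![U]\!]$ is already defined, and that $[\![F\,u]\!]$ is already defined for all $u\in[\![U]\!]$. The rows are disjoint, so the graph is functional by induction. Similarly, $[\![\cdot]\!]_i$ extends $[\![\cdot]\!]_j$ for $j\le i$. We write $[\![\cdot]\!]$ for the union.

By Lemma 2.3(3), joinable terms in $\mathrm{SN}$ have the same interpretation, if either has one. We call this *invariance*.

**Lemma 4.1.** Each $\mathcal T_i$ and each $[\![A]\!]$ is a candidate.

*Proof.* Within $\mathrm{SN}$, membership in $\mathcal T_i$ or in an identity type depends only on the normal form. This gives closure under reduction, and (C) for terms that have a reduct. A simple normal term falls under the last row and differs from $\mathsf{refl}$, which completes (C).

For the other rows, use induction on the definition. Closure under reduction follows from the induction hypothesis and invariance. For (C), let $t$ be simple with all reducts in $[\![A]\!]$.

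*Case $\Pi^:$.* The reducts of $t\,u$ have the form $t'\,u$ or $t\,u'$. Hence $t\,u\in[\![F\,u]\!]$ by (C), invariance and induction on $\nu(u)$.

*Case $\Pi^\div$.* The set is an intersection of candidates.

*Cases $\Sigma$ and $\mathsf{Sub}$.* Apply (C) to $\mathsf{fst}\,t$ and then, using invariance, to $\mathsf{snd}\,t$; respectively to $\mathsf{val}\,t$. ∎

**Lemma 4.2 (Abstraction and formation).**

1. Let $\mathcal A$ be a candidate, and let $\mathcal F(u)$, for $u\in\mathcal A$, be candidates that do not change when $u$ is reduced. If $t[u/x]\in\mathcal F(u)$ for all $u\in\mathcal A$, then $(\lambda x.t)\,u\in\mathcal F(u)$ for all $u\in\mathcal A$.
2. Let $U\in\mathcal T_i$, and $F\,u\in\mathcal T_i$ for all $u\in[\![U]\!]$. If $c$ is $\Pi^\star$, $\Sigma$ or $\mathsf{Sub}$, then $c\,U\,F\in\mathcal T_i$. Its interpretation is given by the table even if $U$ and $F$ are not normal.

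*Proof.* (1) Taking $u=x$ shows $t\in\mathrm{SN}$. Use (C) and induction on $\nu(t)+\nu(u)$. The hypothesis passes to reducts of $t$, so steps inside $t$ or $u$ are covered by induction. The β-step gives $t[u/x]$. So does an η-step on $\lambda x.t$.

(2) Since $F\,x\in\mathrm{SN}$, the term $c\,U\,F$ is in $\mathrm{SN}$, with normal form $c\,\mathrm{nf}(U)\,\mathrm{nf}(F)$. As $F\,u\to^*\mathrm{nf}(F)\,u$, the claim follows by invariance. ∎

### 4.3. Fundamental theorem

For a substitution $\rho$ of erased terms, write $t\rho$ for $|t|\rho$. Let $\rho\models\Gamma$ mean that $\rho(x)\in[\![U\rho]\!]$ for all $(x{:}U)\in\Gamma$. Such a membership always includes the claim that the set is defined.

**Theorem 4.3.** If $\Gamma\vdash t:T$ and $\rho\models\Gamma$, then $t\rho\in[\![T\rho]\!]$.

*Proof.* By induction on the derivation. Variables and sorts are immediate.

*Case function type, abstraction, or application.* Let $s_1,s_2$ have levels $i,j$. The premises $\Phi\ \mathrm{ok}$ give $U\rho\in\mathcal T_i$, and $T(\rho,u/x)\in\mathcal T_j$ for all $u\in[\![U\rho]\!]$. By Lemma 4.2(1), $(\lambda x.T\rho)\,u\in\mathcal T_j$, and its interpretation is $[\![T(\rho,u/x)]\!]$.

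By Lemma 4.2(2), $\Phi\rho\in\mathcal T_{\max(i,j)}$, and it is interpreted as the product or the intersection of these sets. This settles formation and application. Relevant abstraction follows from Lemma 4.2(1). For irrelevant abstraction, $t(\rho,u/x)=t\rho$ for all $u$, so $t\rho$ lies in the intersection.

*Case conversion.* Both $T\rho$ and $T'\rho$ have an interpretation, and they are joinable. Apply invariance.

*Case constant.* Apply the first case to the derivation of $\diamond\vdash T_c:s$. It shows that $[\![\,|T_c|\,]\!]$ is defined and unfolds binder by binder. So we may assume arguments from the interpretations of the declared domains.

- Inert constants lie in every candidate. Type formers are handled by the table and Lemma 4.2(2). The claims for $\mathsf{zero}$, $\mathsf{suc}$, $\mathsf{refl}$, $\mathsf{fst}$, $\mathsf{snd}$ and $\mathsf{val}$ can be read off the table.
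- For $\mathsf{pair}$, let $a\in[\![A]\!]$ and $b\in[\![B\,a]\!]$. A step from $\mathsf{fst}\,(\mathsf{pair}\,a\,b)$ is internal to $a$ or $b$, or yields $a$; this includes a surjective pairing step. So the term lies in $[\![A]\!]$, by (C) and induction on $\nu(a)+\nu(b)$. Likewise $\mathsf{snd}\,(\mathsf{pair}\,a\,b)\in[\![B\,a]\!]$, and invariance concludes. The argument for $\mathsf{in}$ is the same.
- For $\mathsf J$, we show $\mathsf J\,d\,e\in[\![C\,b\,e]\!]$ by (C) and induction on $\nu(d)+\nu(e)$. A root step requires $e=\mathsf{refl}$. Then $\mathrm{nf}(a)=\mathrm{nf}(b)$, so $d\in[\![C\,a\,\mathsf{refl}]\!]=[\![C\,b\,e]\!]$.
- For $\mathsf{rec}$, we show $\mathsf{rec}\,z\,f\,n\in[\![C\,n]\!]$ for all $n\in\mathrm{SN}$. Use (C), with a main induction on the size of $\mathrm{nf}(n)$ and a side induction on $\nu(z)+\nu(f)+\nu(n)$. Internal steps are covered by the side induction. The root step for $\mathsf{zero}$ gives $z$. For $n=\mathsf{suc}\,m$, the main induction gives $\mathsf{rec}\,z\,f\,m\in[\![C\,m]\!]$, and the assumption on $f$ applies. ∎

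**Corollary 4.4.** If $\Gamma\vdash t:T$, then $|t|\in\mathrm{SN}$.

*Proof.* Candidates contain the variables. So the identity substitution satisfies $\Gamma$, by induction on $\Gamma$ and Theorem 4.3. ∎

Thus $\lfloor t\rfloor$ is computable for well-typed $t$. For well-typed terms, $|t|\downarrow|t'|$ is equivalent to $\lfloor t\rfloor=\lfloor t'\rfloor$.

## 5. Meta-theoretic Consequences of the Model

We omit the context where it is fixed. Let $\simeq$ be the reflexive and transitive closure of $\approx$ on well-formed types. Then $T\simeq T'$ implies $\lfloor T\rfloor=\lfloor T'\rfloor$.

No reduction changes a head symbol that is a sort, a $\Pi$ or a type former. So types whose erasures have different heads of this kind are not related by $\simeq$. We call this *discrimination*.

### 5.1. Inversion and injectivity

**Lemma 5.1.**

1. If $t:V$, then the premises of the typing rule for the form of $t$ hold, and the type in its conclusion is $\simeq V$.
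2. Let $(x\star U)\to T$ and $(x\star'U')\to T'$ be well-formed, with the same normal erasure. Then their marks and sort annotations agree, $U\approx U'$, and $x{:}U\vdash T\approx T'$.
3. Let $h$ be a variable or constant, and let $h\,{}^{\star_1}u_1\cdots{}^{\star_k}u_k$ be well-typed. All its types have the same normal erasure. If the declared type of $h$ begins with $k$ binders, then the arguments have the declared marks and instantiated domain types, and each type of the term is $\simeq$ the instantiated remainder.

*Proof.* (1) A derivation ends with that rule, followed by conversions.

(2) The head constants agree and record the marks and sorts. The components have these sorts by (1) and Lemma 2.4. Their erasures are joinable, using Lemma 2.3(2) for the codomains.

(3) By induction on $k$, using (1), (2) and substitution. ∎

### 5.2. Normalization and subject reduction

**Theorem 5.2.** Let $t:V$. If $t\leadsto t'$, then $t':V$ and $|t|\to^*|t'|$. There is no infinite $\leadsto$-sequence from $t$.

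*Proof.* An irrelevant β-step leaves the erasure unchanged. It substitutes only into erased positions, so it lowers the number of irrelevant abstractions in unerased positions. Every other step induces a step on the erasure; level indices agree by Lemma 5.1(3) and discrimination. Given preservation of typing, termination therefore follows from Corollary 4.4.

We prove preservation by induction on the step.

*Case β.* Inversion gives $x{:}U\vdash t:T$ and $u:U'$, where $(x\star U)\to T\simeq(x\star U')\to T'$ and $T'[u/x]\simeq V$. By injectivity, $u:U$ and $t[u/x]:T[u/x]\approx T'[u/x]$.

*Case projections.* Lemma 5.1(3) gives $a:A'$, $b:B'a$ and $\Sigma\,A\,B\simeq\Sigma\,A'\,B'$. Hence the levels agree, $A\approx A'$, and $|B|\downarrow|B'|$. So $a:A$. Moreover $B'a\approx B\,(\mathsf{fst}\{A,B\}\,p)$, where $p$ is the pair, so $b$ has the required type. The case of $\mathsf{val}$ is like that of $\mathsf{fst}$.

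*Case $\mathsf J$.* From $\mathsf{Id}\,A'\,a'\,a'\simeq\mathsf{Id}\,A\,a\,b$ we obtain $\lfloor a\rfloor=\lfloor b\rfloor$. Thus $C\,a\,(\mathsf{refl}\{A,a\})\approx C\,b\,(\mathsf{refl}\{A',a'\})$.

*Case $\mathsf{rec}$.* The contractum is typed directly from the declared types of the arguments.

*Case step in a subterm.* Reapply the application rule. If the argument changes from $u$ to $u'$, convert along $T[u'/x]\approx T[u/x]$. ∎

An erased term is *rigid* if it is a variable or inert constant inside zero or more frames. Rigid terms are simple, and their reducts are rigid.

An expression is *canonical* if it is one of the following:

- a sort, a function type or an abstraction;
- a type former or constructor with at most its declared number of arguments;
- an eliminator with fewer than its declared number of arguments.

**Lemma 5.3 (Shape of whnfs).** A well-typed whnf is canonical, or it is headed by a variable or constant and has a rigid erasure. Consequently, if $T:s$ and $\lfloor T\rfloor$ is a sort, then the whnf of $T$ is that sort. If $\lfloor T\rfloor$ is headed by a $\Pi$, then the whnf of $T$ is a function type.

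*Proof.* By inversion, canonical terms have the following types up to $\simeq$. Sorts, function types and fully applied type formers have a sort. Abstractions and partial applications have a function type. Fully applied constructors have their data type.

Now use induction on the whnf, written as a head with arguments. By discrimination, a sort, a function type, or a fully applied type former or constructor takes no further argument. An applied abstraction would be a redex, since the marks agree by injectivity. A variable or inert head gives a rigid erasure.

There remains an eliminator with all its arguments, and possibly more. Its last declared argument is a whnf of the corresponding data type. If that argument were canonical, it would be a matching constructor by discrimination, and there would be a redex. So its erasure is rigid, and so is the erasure of the whole term.

For the consequences, the whnf of $T$ has type $s$, and its erasure cannot be rigid. So it is a sort, a function type or a fully applied type former, and the head of $\lfloor T\rfloor$ tells which. ∎

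### 5.3. Type unicity and the laws of equality

**Theorem 5.4 (Unicity).** A type has exactly one sort, and $\approx$ is transitive. If $t:T$ and $t:T'$, then $T\approx T'$.

*Proof.* Let $T:s$ and $T:s'$. The whnf of $T$ has both types. It is a sort, a function type, or headed by a variable or constant. Lemma 5.1(1) or (3) gives $s=s'$. Hence $T\approx T'$ says exactly that $T$ and $T'$ have the same sort and the same normal erasure, which is transitive.

The last claim follows by induction on $t$, using inversion. For abstractions, unicity of sorts makes the arrow annotations agree. For applications, use injectivity. ∎

**Lemma 5.5 (Proofs are erased from programs).** Let $(x{:}P)\in\Gamma$ with $P:\mathsf{Prop}_j$. If $\Gamma\vdash t:T$ and $T:\mathsf{Set}_i$, then $x$ is not free in $|t|$.

*Proof.* By induction on $t$, using inversion and unicity. The term cannot be $x$ itself. The components of a function type are typed by sorts, which lie in $\mathsf{Set}$ sorts. For an abstraction or application, the codomain has a $\mathsf{Set}$ sort, so the induction hypothesis applies to the body or the function. If the application is relevant, the domain has a $\mathsf{Set}$ sort by (P), and the hypothesis applies to the argument too. ∎

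**Theorem 5.6.** PITT satisfies all rules and laws of Section 2.1. In particular, it is a parametric theory.

*Proof.* No sort has a $\mathsf{Prop}$ sort as its type. So equality of types is $\approx$, which gives (Conv). By unicity, the sort of $T$ determines whether equality at $T$ is total or is equality of normal erasures. This gives the equivalence and conversion laws.

In (β) and (η), both sides are well-typed, and their erasures are identical or one step apart. In (Fun) and (Lam), the right side is typed by Lemma 2.4 and conversion. In (Irr), it is typed by the last premise.

For (App) we need $T[u/x]\approx T[u'/x]$. If $U$ has a $\mathsf{Set}$ sort, then $|u|\downarrow|u'|$. Otherwise $x$ is not free in $|T|$, by Lemma 5.5. Either fact suffices.

It remains to relate the two sides. For (Fun), their erasures are joinable. For (Lam), (App) and (Irr), use (Prf) if $s_2$ is a $\mathsf{Prop}$ sort. Otherwise $|t|\downarrow|t'|$, and for (App) condition (P) also gives $|u|\downarrow|u'|$. So (Erase) applies. ∎

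The computation and η-laws of the constants hold by (Erase) or (Prf).

### 5.4. Decidability

**Theorem 5.7 (Decidability of PITT).** The judgements $\vdash\Gamma$, $\Gamma\vdash t:T$ and $\Gamma\vdash t=t':T$ are decidable.

*Proof.* The inference algorithm recurses on the structure of the expression. By induction, a returned pair $(T,s)$ satisfies $t:T:s$; passing to a whnf or a sort is justified by Theorem 5.2 and Lemma 5.3. So only well-typed expressions are ever normalized, and inference terminates.

Conversely, inference succeeds on every well-typed expression, again by induction. Inversion supplies types for the subexpressions, and unicity relates these to the inferred ones. Then Lemma 5.3 and injectivity show that each test succeeds.

Contexts are checked from left to right. To decide $t:T$, compute the sort $s$ of $T$, infer $(T',s')$ for $t$, and test $s=s'$ and $\lfloor T\rfloor=\lfloor T'\rfloor$. To decide an equation, check both sides and run the test of Section 3. ∎

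### 5.5. Comparison with IITT

We use the following results on IITT [AS12, §§4.4, 5, 6.2]. It has syntactic validity, context conversion, inversion, injective and distinct type constructors, unique types, and weak head normalization with subject reduction. Moreover, its equality algorithm relates every well-typed term to itself.

At a function type, that algorithm applies both terms to a fresh variable. At other types it takes whnfs, and descends into the components of function types and the relevant arguments of neutral terms.

For an IITT context $\Gamma$, let $\Gamma^\div$ be the context with all bindings made relevant.

**Theorem 5.8.** Every IITT judgement in $\Gamma$ holds in PITT in $\Gamma^\div$. If $\Gamma\vdash t,t':T$ in IITT and $\Gamma^\div\vdash t=t':T$ in PITT, then $\Gamma\vdash t=t':T$ in IITT.

*Proof.* By induction on IITT typing, only relevantly bound variables are free in $|t|$. So well-typed IITT terms are expressions in our sense.

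The first claim follows by induction on derivations from Theorem 5.6. The premises $\Phi\ \mathrm{ok}$ are supplied by Lemmas 2.4 and 5.1. The last premise of (Irr) holds because $x$ is not free in $|T|$ for an IITT type $(x\div U)\to T$.

For the second claim, $T$ has a $\mathsf{Set}$ sort, so $\lfloor t\rfloor=\lfloor t'\rfloor$. We use induction on the algorithmic derivation relating $t$ to itself, for all $t'$ at once.

At a function type, apply the induction hypothesis to $t\,{}^\star x$ and $t'\,{}^\star x$, and conclude by η. At other types, take whnfs. As their normal erasures agree, they are both sorts, both function types, or both neutral. Sorts are then identical. Function types have the same annotations, and the induction hypothesis applies to their components.

Neutral terms have the same head variable. We show from left to right that their prefixes are equal. Equal prefixes have the same type, and this is a function type exactly if the spine continues. So the spines end together, and corresponding arguments have the same mark and type. Irrelevant arguments need no comparison. Relevant ones occupy the same place in the erased spines, so the induction hypothesis applies to them. ∎

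## 6. A PER Model for Consistency

Candidates are never empty, so consistency needs a second model. We use partial equivalence relations (PERs) in the style of Allen [All87]. Abel [Abe10] has applied such a model to a predicative implicit calculus.

For use in Section 7, we interpret a larger system, $\mathrm{PITT}_1$. It is generated by all rules and laws of Section 2.1, including the constants, (Erase) and (Prf), together with the *unit rules*

$$
\frac{\vdash\Gamma}{\Gamma\vdash\mathbf 1:\mathsf{Set}_0}\qquad
\frac{\vdash\Gamma}{\Gamma\vdash():\mathbf 1}\qquad
\frac{\Gamma\vdash t,t':\mathbf 1}{\Gamma\vdash t=t':\mathbf 1}.
$$

Let $\mathcal M$ be the set of terms of the untyped βη-calculus with surjective pairing, modulo conversion. This calculus is conservative over the pure βη-calculus [Stø06], so distinct pure normal forms remain distinct. We read erased terms in $\mathcal M$ as follows.

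- $\mathsf{pair}$, $\mathsf{fst}$ and $\mathsf{snd}$ are the pairing operations, and $\mathsf J=\lambda d\,e.\,d$.
- $\mathsf{zero}=\lambda a\,b.\,a$ and $\mathsf{suc}=\lambda n\,a\,b.\,b\,n$.
- $\mathsf{rec}$ is a fixed point satisfying $\mathsf{rec}\,z\,f\,n=n\,z\,(\lambda m.\,f\,m\,(\mathsf{rec}\,z\,f\,m))$.
- Each sort, $\Pi$ and type former, and each of $\bot,\mathsf{Sq},\mathbf 1$, returns the tuple of its arguments tagged with its own numeral.
- All other constants are the identity function.

Every reduction becomes an equation of $\mathcal M$. The tagged codes are injective and pairwise disjoint.

As in Section 4.2, we generate an increasing sequence of partial functions $R_i$, with union $R$, from $\mathcal M$ to PERs on $\mathcal M$. Write $a\sim a'\in A$ for $(a,a')\in R(A)$.

| $A$ | $t\sim t'\in A$ if |
|---|---|
| $\mathsf{Set}_j$, $j<i$ | $R_j(t)$ and $R_j(t')$ are defined and equal |
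| $\mathsf{Prop}_j$, $j<i$ | the same, and this PER is $\emptyset$ or $\mathcal M^2$ |
| $\Pi^:\,U\,F$ | $t\,u\sim t'u'\in F\,u$ for all $u\sim u'\in U$ |
| $\Pi^\div\,U\,F$ | $t\sim t'\in F\,u$ for all $u\sim u\in U$ |
| $\Sigma\,U\,F$ | $\mathsf{fst}\,t\sim\mathsf{fst}\,t'\in U$ and $\mathsf{snd}\,t\sim\mathsf{snd}\,t'\in F\,(\mathsf{fst}\,t)$ |
| $\mathsf{Sub}\,U\,F$ | $t\sim t'\in U$ and $R(F\,t)\ne\emptyset$ |
| $\mathsf{Id}\,U\,a\,b$ | $t=t'=\mathsf{refl}$ and $a\sim b\in U$ |
| $\mathsf{Nat}$ | $t=t'$ is a numeral |
| $\mathsf{Sq}\,U$ | $R(U)\neq\emptyset$ |
| $\mathbf 1$ | always |
| $\bot$ | never |

Rows that mention $U$ require $R_i(U)$ to be defined. Rows that mention $F$ also require $R_i(F\,u)$ and $R_i(F\,u')$ to be defined and equal whenever $u\sim u'\in U$.

Let $\rho\sim\rho'\in\Gamma$ mean that $(\rho(x),\rho'(x))\in R(U\rho)=R(U\rho')$ for all $(x{:}U)\in\Gamma$. This is a PER on environments.

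**Theorem 6.1 (Soundness).** If $\Gamma\vdash t=t':T$ in $\mathrm{PITT}_1$ and $\rho\sim\rho'\in\Gamma$, then $(t\rho,t'\rho')\in R(T\rho)=R(T\rho')$. The same holds for $\Gamma\vdash t:T$, with $t'=t$.

*Proof.* By induction on the derivation. Variables, sorts and reflexivity are immediate. Symmetry, transitivity and conversion hold because environments form a PER and equal types denote the same PER.

*Case function types.* The premises $\Phi\ \mathrm{ok}$ provide the side conditions of the table. They show that $\Phi\rho$ and $\Phi\rho'$ have equal domain and codomain PERs, and the premises of (Fun) do the same. A product or intersection of empty or total PERs is empty or total, as required when $s_2$ is a $\mathsf{Prop}$ sort.

Abstraction, application, (Lam) and (App) unfold the table. For irrelevant abstraction, the value of the body does not depend on the bound variable. In (Irr), $t\rho$ and $t'\rho'$ are related in the intersection, hence in $T[u/x]\rho$.

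*Case equations.* In (β), (η) and (Erase), the two sides denote the same element of $\mathcal M$. In (Prf) and the unit law, the PER is total.

*Case constants.* Type formers and $\mathsf{Sq}$ map related arguments to codes with equal PERs. For $\mathsf{rec}$, use induction on the numeral. For $\mathsf J$, the last argument is $\mathsf{refl}$ and $a\sim b\in A$, so $R(C\,a\,\mathsf{refl})=R(C\,b\,\mathsf{refl})$. For $\mathsf{abort}$, there is no argument in $\bot$. For $\mathsf{prf}$, $\mathsf{sq}$ and $\mathsf{unsq}$, the arguments show that the resulting proposition is nonempty, hence total. The other constants are immediate from the table. ∎

**Corollary 6.2 (Consistency).** Neither $\diamond\vdash t:\bot$ nor $X{:}\mathsf{Set}_0\vdash t:X$ is derivable in PITT or $\mathrm{PITT}_1$.

*Proof.* $R(\bot)$ is empty, and $\bot$ is an admissible value for $X$. ∎

Together with Section 5, this proves Theorem A.

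## 7. Extensional Types in Set

We now prove Theorem B. We encode a word problem in the interface of an abstract data type. If the equation is derivable, some client can observe a stored value. If it fails in a finite monoid, the irrelevant arguments can be changed so that the stored value has a subsingleton type.

### 7.1. Inseparable word problems

An *instance* consists of letters $a_1,\dots,a_m$, equations $l_1=r_1,\dots,l_n=r_n$ closed under symmetry, and a goal $\alpha=\omega$. All these words are nonempty.

An instance is *derivable* if the equations rewrite $\alpha$ to $\omega$. It is *finitely refutable* if some homomorphism $\varphi$ to a finite monoid satisfies the equations and has $\varphi(\alpha)\ne\varphi(\omega)$.

The next lemma is a form of the theorems of Gurevich [Gur66] and Gurevich and Lewis [GL84]. We include a proof of the form we need.

**Lemma 7.1.** Every decidable set that contains all finitely refutable instances also contains a derivable one.

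*Proof.* Consider deterministic two-counter machines that start in state $q_0$ with empty counters and have two halting states $q_+$ and $q_-$. Such machines simulate Turing machines [Min67]. So those halting in $q_+$ are recursively inseparable from those halting in $q_-$.

Encode a configuration by the word $\#\,\mathtt x^i\,q\,\mathtt y^j\,\#$. Add a clock letter $\tau$, with equations making it commute with every letter. The instructions give the following equations.

| | increment | decrement | branch on zero |
|---|---|---|---|
| first counter | $q=\tau\mathtt xq'$ | $\mathtt xq=\tau q'$ | $\#q=\tau\#q''$ |
| second counter | $q=\tau q'\mathtt y$ | $q\mathtt y=\tau q'$ | $q\#=\tau q''\#$ |

Also add $\mathtt xq_+=q_+$, $q_+\mathtt y=q_+$ and $\tau q_+=q_+$. Let $\alpha=\#q_0\#$ and $\omega=\#q_+\#$. If the machine halts in $q_+$, this instance is derivable.

Suppose instead that it halts after $N$ steps in a configuration $C$ with state $q_-$. Call a word *good* if it has $k\le N$ letters $\tau$, and deleting them leaves a configuration that reaches $C$ in exactly $N-k$ steps. Then $\alpha$ is good and $\omega$ is not.

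The commutation equations preserve goodness. By determinism, so do the instruction equations, in both directions. The last three equations never apply to a good word. There are only finitely many good words, since each step changes a counter by at most one.

So the congruence class of $\alpha$ is a finite language that does not contain $\omega$. Its syntactic monoid is finite, satisfies the equations, and separates $\alpha$ from $\omega$. The instance is thus finitely refutable, and a decidable set violating the lemma would separate the two classes of machines. ∎

### 7.2. The encoding

Fix a parametric theory, a sort $s=\mathsf{Set}_i$, and a context $\Gamma$ with

$$\Gamma\vdash S,B:s\qquad\text{and}\qquad\Gamma\vdash b_0,b_1:B,$$

where $S$ is a subsingleton. For $k\in\{0,1\}$, put

$$\mathrm{Ch}(X)=X\to X\to X,\qquad K_k(X)=\lambda x_0{:}X.\,\lambda x_1{:}X.\,x_k.$$

By (Lam), $K_0(X)=K_1(X)$ whenever $X=S:s$.

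Given an instance, we treat its letters as variables of type $D\to D$. For a word $w=f_1\cdots f_p$ of such variables, let $\langle w\rangle=\lambda y{:}D.\,f_1(\cdots(f_p\,y))$. Define the types

$$
\begin{aligned}
M_j={}&(g\div D\to D)\to(h\div D\to D)\to\mathrm{Ch}(Z\langle g\,l_j\,h\rangle)\to\mathrm{Ch}(Z\langle g\,r_j\,h\rangle),\\
W={}&(\mathrm{Ch}(Z\langle\omega\rangle)\to B)\to B,\\
W_B={}&(\mathrm{Ch}(B)\to B)\to B,\\
L={}&(D\div s^+)\to(a_1\div D\to D)\to\cdots\to(a_m\div D\to D)\to(Z\div(D\to D)\to s)\\
&\quad\to M_1\to\cdots\to M_n\to\mathrm{Ch}(Z\langle\alpha\rangle)\to W.
\end{aligned}
$$

We work in extensions of $\Gamma.\,F{:}L$. A *structure* $\theta=(D,\vec a,Z)$ consists of well-typed values for the irrelevant parameters of $L$. It is *lawful* if $Z\langle g\,l_j\,h\rangle=Z\langle g\,r_j\,h\rangle:s$ for all $j$ and fresh variables $g,h$. In that case conversion gives

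$$I_j=\lambda g{\div}D{\to}D.\ \lambda h{\div}D{\to}D.\ \lambda z{:}\mathrm{Ch}(Z\langle g\,l_j\,h\rangle).\ z\quad:\quad M_j\theta,$$

and we can form

$$\mathrm{run}_k(\theta)=F\{D,\vec a,Z\}\;I_1\cdots I_n\;K_k(Z\langle\alpha\rangle)\quad:\quad W\theta .$$

The erasure of this term does not depend on $\theta$.

For any $D$ and $\vec a$, the constant family $Z_B=\lambda f{:}D{\to}D.\,B$ gives a lawful structure. Let $\theta_0=(s,\vec{\mathrm{id}},Z_B)$, in which all letters are identity functions, and put

$$t_k=\lambda F{:}L.\ \mathrm{run}_k(\theta_0)\quad:\quad L\to W_B .$$

The terms $t_0,t_1$ and their type are computable from the instance.

**Lemma 7.2 (Observation).** If the instance is derivable, there are $O:L$ and $o:\mathrm{Ch}(B)\to B$ with $\Gamma\vdash t_k\,O\,o=b_k:B$ for both $k$.

*Proof.* Let $\alpha=w_0,w_1,\dots,w_N=\omega$ be a derivation. Assume the parameters of $L$, variables $m_j:M_j$, and a variable $z_0:\mathrm{Ch}(Z\langle\alpha\rangle)$. If $w_e=p\,l_j\,p'$ and $w_{e+1}=p\,r_j\,p'$, put

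$$z_{e+1}=m_j\{\langle p\rangle,\langle p'\rangle\}\,z_e .$$

By (β) and conversion, $z_e:\mathrm{Ch}(Z\langle w_e\rangle)$ for each $e$.

Let $O$ be the abstraction of $o'\,z_N$ over $D,\vec a,Z$ irrelevantly, and then over $\vec m$, $z_0$ and $o':\mathrm{Ch}(Z\langle\omega\rangle)\to B$ relevantly. This is permitted because $D,\vec a,Z$ occur only in erased positions. Thus $O:L$.

Take $o=\lambda z{:}\mathrm{Ch}(B).\,z\,b_0\,b_1$. In $t_k\,O\,o$, each $m_j$ is replaced by the identity $I_j$. So (β) gives $t_k\,O\,o=K_k(B)\,b_0\,b_1=b_k$. ∎

**Lemma 7.3 (Change of structure).** Let $\theta$ be lawful in $\Gamma.\,F{:}L.\,x{:}U$, and let $u,u':U$. If $Z\langle\omega\rangle=B:s$ holds in both $\theta[u/x]$ and $\theta[u'/x]$, then

$$\Gamma.\,F{:}L\vdash\mathrm{run}_k(\theta[u/x])=\mathrm{run}_k(\theta[u'/x]):W_B.$$

*Proof.* The term $G=\lambda x{\div}U.\,\mathrm{run}_k(\theta)$ has type $(x\div U)\to W\theta$. Both instances of its codomain equal $W_B$. So $G\{u\}=G\{u'\}$ by (Irr), and (β) gives the claim. ∎

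**Lemma 7.4 (Identification).** If the instance is finitely refutable, then $\Gamma\vdash t_0=t_1:L\to W_B$.

*Proof.* Let $\varphi$ refute the instance in a finite monoid $H$ with identity $1$. Let $D^*=s\to\cdots\to s\to s$, with one argument $X_p$ for each $p\in H$. Then $D^*:s^+$. For $e\in H$, define

$$\hat e=\lambda y{:}D^*.\ \lambda(X_p{:}s)_{p\in H}.\ y\,(X_{ep})_{p\in H}\quad:\quad D^*\to D^* .$$

By (β), $\hat e\,(\hat f\,y)=\widehat{ef}\,y$. Interpret each letter $a$ by $a^*=\widehat{\varphi(a)}$. Then $\langle w\rangle=\widehat{\varphi(w)}$ for every nonempty word $w$. In particular $\langle g\,l_j\,h\rangle=\langle g\,r_j\,h\rangle$. Hence $(D^*,\vec a^{\,*},Z)$ is lawful even when $Z$ is a variable.

Put $A_{\varphi(\alpha)}=S$, and $A_p=B$ for all other $p\in H$. Define

$$Z^*=\lambda f{:}D^*{\to}D^*.\ f\,\big(\lambda(X_p{:}s)_{p\in H}.\,X_1\big)\,(A_p)_{p\in H}.$$

Then $Z^*\hat e=A_e$. So $Z^*\langle\alpha\rangle=S$ and $Z^*\langle\omega\rangle=B$.

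Now apply Lemma 7.3 in three stages.

1. In $(D,\vec{\mathrm{id}},Z_B)$, change the variable $D$ from $s$ to $D^*$.
2. Keeping $D^*$ and $Z_B$, change the letters one at a time from $\mathrm{id}$ to $a^*$.
3. In $(D^*,\vec a^{\,*},Z)$, change the variable $Z$ from $Z_B$ to $Z^*$.

Each of these structures is lawful with its variable left free, and $Z\langle\omega\rangle=B$ at both ends of each change. For $\theta^*=(D^*,\vec a^{\,*},Z^*)$ we obtain

$$\mathrm{run}_0(\theta_0)=\mathrm{run}_0(\theta^*)=\mathrm{run}_1(\theta^*)=\mathrm{run}_1(\theta_0):W_B .$$

The middle equation holds by (App), because $Z^*\langle\alpha\rangle=S$. Conclude by (Lam). ∎

### 7.3. Undecidability

**Theorem 7.5.** In a parametric theory, let $\Gamma\vdash S:\mathsf{Set}_i$ be a subsingleton, $\Gamma\vdash B:\mathsf{Set}_i$, and $\Gamma\vdash b_0,b_1:B$.

1. If equality is decidable, then $\Gamma\vdash b_0=b_1:B$.
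2. If typing is decidable, then $Q\,b_0\to Q\,b_1$ is inhabited for every $\Gamma\vdash Q:B\to\mathsf{Set}_0$.

*Proof.* Write $V$ for $L\to W_B$.

(1) The instances with $\Gamma\vdash t_0=t_1:V$ form a decidable set. By Lemma 7.4 it contains all finitely refutable instances. By Lemma 7.1 it contains a derivable one. For that instance, Lemma 7.2 gives

$$b_0=t_0\,O\,o=t_1\,O\,o=b_1.$$

(2) Consider instead the instances for which

$$\Gamma\vdash\lambda P{:}V{\to}\mathsf{Set}_0.\ \lambda p{:}P\,t_0.\ p\ :\ (P{:}V\to\mathsf{Set}_0)\to P\,t_0\to P\,t_1 .$$

By the same two lemmas, some derivable instance has this property. Apply the term to $\lambda v{:}V.\,Q\,(v\,O\,o)$ and use Lemma 7.2. ∎

Theorem B is part (1), with $b_0$ and $b_1$ fresh variables.

**Corollary 7.6.** Equality and typing are undecidable in every parametric theory that has the unit rules and is contained in $\mathrm{PITT}_1$. This includes the least one, which is IITT with parametric function types and an extensional unit type.

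*Proof.* Let $\Gamma$ declare $B$, $b_0$, $b_1$ and $Q$ as variables. Interpret them as $\mathsf{Nat}$, $0$, $1$ and $\mathsf{Id}\,\mathsf{Nat}\,0$. By Theorem 6.1, both conclusions of Theorem 7.5 fail. ∎

One might try to escape by using irrelevance only when the codomain does not mention the argument. With large eliminations, the theory generated in this way is still undecidable.

**Proposition 7.7.** Consider the system generated by the typing rules, the unit rules, the constants and computation laws for $\mathsf{Nat}$, and the laws of Section 2.1 with (Irr) restricted to $x\notin\mathrm{FV}(T)$. Its equality is undecidable.

*Proof.* Given a Turing machine, use $\mathsf{rec}$ to define $X:\mathsf{Nat}\to\mathsf{Set}_0$ as follows. For a numeral $n$, $X\,n=\mathbf 1$ if the machine halts within $n$ steps, and $X\,n=\mathsf{Nat}$ otherwise. In the context $F:(n\div\mathsf{Nat})\to\mathrm{Ch}(X\,n)\to\mathsf{Nat}$, put

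$$G_k=\lambda n{\div}\mathsf{Nat}.\ F\{n\}\,K_k(X\,n)\quad:\quad(n\div\mathsf{Nat})\to\mathsf{Nat}.$$

If the machine halts within $n$ steps, then $G_0\{0\}=G_0\{n\}=G_1\{n\}=G_1\{0\}$. If it never halts, then $\lambda z.\,z\,0\,1$ is an admissible value for $F$ in the PER model. With this value $G_k\{0\}$ denotes $k$, so the equation is not derivable. ∎

## 8. Conclusions

The decidability theorem for IITT extends to unrestricted parametric quantification, together with large eliminations, η-laws and definitional proof irrelevance. Two function spaces suffice. What has to be separated is the types with at most one inhabitant: Theorem A puts them in sorts of their own, and Theorem B shows that no decidable theory lets them share a universe with other types.

The equality of PITT obeys all the typed laws, but we have not claimed that it is the least relation that does. Our results also leave aside systems that restrict how a codomain may depend on an irrelevant argument, as in [AVW17], and Theorem A does not cover impredicative sorts.
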